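# The exact complexity of verification and subtyping for asynchronous multiparty sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Stutz and Wies state that Protocol Verification and Protocol Refinement for asynchronous multiparty session types are decidable in polynomial time. They show that Monolithic Refinement is PSPACE-hard, and give no algorithm for it. We settle all three problems. Monolithic Refinement is PSPACE-complete, and it is in NL for any fixed number of roles, even if the global type is not implementable. The same holds for Verification. Protocol Refinement, as they define it, is undecidable with four roles. If a system counts as terminated only when it cannot move, then Verification and Protocol Refinement with k roles are solvable in time 2^k·poly(n), and the base 2 is optimal under the Strong Exponential Time Hypothesis (SETH).

## 1. Introduction

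Li, Stutz and Wies [1] study three problems about an implementable global type G and finite-state machines communicating over unbounded FIFO channels.

* **Verification.** Does a given system implement G?
* **Monolithic Refinement.** Is a given system deadlock-free, and does it implement some subset of the runs of G?
* **Protocol Refinement** (subtyping). Can a machine A replace a safe machine B in every context that is well-behaved for G?

### Previous results

The main theorem of [1] states that Verification and Protocol Refinement are decidable in polynomial time. For Monolithic Refinement, [1] proves PSPACE-hardness. I know of no earlier decidability result for that problem.

Implementability of finite protocols was later shown to be coNP-complete [3], even for global types with directed choice [5]. The hardness comes from the "available messages" test, which [1] also uses. As I recall it, Li's dissertation [6] accordingly weakens the bounds of [1] to coNP. I have not been able to check this, and I claim no priority for the appearance of coNP in Theorem B.

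Di Giusto, Lozes and Urso [7] decide whether the projection of a complementable global type realises it. Li and Stutz [8] decide verification for unambiguous protocols in EXPTIME under synchronous communication.

The characterisation C₁ behind the verification algorithm of [1] is not exact.

* For G = p→q:m.0, take the two projections and make every state final. This system satisfies C₁, but it accepts the empty word and so does not implement G.
* For G = p→q:a.q→p:b.0, add a receive of b to the initial state of p's projection. This violates C₁, but the new transition can never fire.

We therefore start from the definitions and do not use the theorems of [1].

### New results

Let n be the input size and k the number of roles. The *standard* convention is that of [1]: a finite trace is accepted when all machines are in final states and all channels are empty. The *quiescent* convention also requires that no further step is possible. The two agree on *tame* machines, those in which no final state has a send transition. All local types are tame.

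**Theorem A.** Let G be any sender-driven protocol, implementable or not, and let 𝒜 and ℬ be any systems. Under either convention, each of the following is decidable in nondeterministic space O(k log n):

* whether 𝒜 implements G;
* whether 𝒜 is deadlock-free and implements a subset of the runs of G;
* whether 𝒜 refines ℬ with respect to G.

They are therefore in PSPACE, and in NL ⊆ P for fixed k. Monolithic Refinement is PSPACE-complete under both conventions. Verification is PSPACE-complete under the standard one.

**Theorem B.** Use the quiescent convention, or require all machines, including those in contexts, to be tame. Then Verification and Protocol Refinement are solvable in time 2^k·n^{O(1)}, are in NL for fixed k, and are coNP-complete. Under SETH, neither is solvable in time (2−ε)^k·n^{O(1)} for any ε > 0.

**Theorem C.** Under the standard convention, Protocol Refinement is Π⁰₁-complete, hence undecidable. This holds with four roles and a fixed set of messages.

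| Problem | Stated in [1] | Standard | Quiescent |
|---|---|---|---|
| Monolithic Refinement | PSPACE-hard | PSPACE-complete | PSPACE-complete |
| Verification | P | PSPACE-complete | coNP-complete |
| Protocol Refinement | P | undecidable | coNP-complete |

All these lower bounds hold for implementable global types with directed choice.

For fixed roles, Theorem A improves the verification half of the main theorem of [1] from P to NL. It also removes the implementability hypothesis and covers the replacement of all machines at once. Theorem C shows that the subtyping half is false as stated, and Theorem B gives a tight corrected version. Section 7 treats the revised semantics of infinite words from [4].

## 2. Definitions

**Words.** A *letter* ℓ = p→q:m, with p ≠ q, has two *events*: the send p!q:m of role p, and the receive q?p:m of role q. We call them snd(ℓ) and rcv(ℓ). For a letter sequence α, the word split(α) replaces each ℓ by snd(ℓ) rcv(ℓ).

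For an event word w, let w|p be its subsequence of p-events. Put α|p = split(α)|p. The sequence α is *p-free* if α|p is empty, and p *acts* in w if w|p is nonempty. The prefix order is written ≤.

A word is *FIFO* if, in each of its prefixes and on each channel (p,q), the messages received form a prefix of the messages sent. A letter sequence ρ *covers* w if w|p ≤ ρ|p for all p.

**Protocols.** A *protocol* G is a finite rooted graph whose edges are labelled by letters. The edges leaving a vertex have distinct labels and a common sender, the *owner* of that vertex. Choice is *directed* if they also have a common receiver. A vertex without outgoing edges is *terminal*.

A *path* is the label sequence of a walk from the root. A *run* is a path that is infinite or ends at a terminal vertex.

A global type yields a protocol by contracting the ε-edges of its automaton. Conversely, a protocol can be effectively unfolded into a tree with back edges, that is, into a global type with the same paths.

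For a set Ω of runs, ⟦Ω⟧ consists of:

* the finite FIFO words with the same projections as some finite run in Ω;
* the infinite FIFO words covered by some run in Ω.

This is the closure of split(Ω) used in [1]. Indeed, the swaps of [1] preserve projections and the FIFO property, and finite FIFO words with equal projections are linearisations of one partial order. Let L(G) = ⟦all runs of G⟧.

**Systems.** A *machine* for p is a deterministic finite automaton over p-events, with a partial transition function. A *system* 𝒜 has one machine A_p for each role. A *trace* is a FIFO word w such that each A_p can read w|p.

A finite trace is *stuck* if it has no proper extension. It is *final* if it leaves all channels empty and all machines in final states. A system is *deadlock-free* if every stuck trace is final.

The language L(𝒜) consists of the infinite traces together with

* the final traces, under the standard convention;
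* the stuck final traces, under the quiescent convention.

A deadlock-free system *implements* G if L(𝒜) = L(G). It *conforms* to G if L(𝒜) = ⟦Ω⟧ for some set Ω of runs. We write 𝒜 ⊑ ℬ ("𝒜 refines ℬ with respect to G") if 𝒜 conforms to G and L(𝒜) ⊆ L(ℬ). Monolithic Refinement asks whether 𝒜 conforms to G.

**Subtyping.** The subset construction C_p of [1, 2] reads exactly the words α|p for finite paths α. It accepts exactly the words α|p for finite runs α. Let 𝒞 be the system of all the C_p.

A *context* K for p gives a machine to every other role, and K[A] is the system in which p uses A. The context is *well-behaved* if K[C_p] conforms to G. A machine B is *safe* if K[B] conforms to G for every well-behaved K.

Given an implementable G, a machine A and a safe machine B, Protocol Refinement asks whether K[A] ⊑ K[B] for every well-behaved K. We write this as A ≼ B.

## 3. A characterisation of conformance

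Fix G and 𝒜. A path α is *executable* if every A_p can read α|p. We show that conformance can be tested without exploring channel contents.

The conditions below adapt the send and receive validity conditions of [2] and the blocked sets of [9]. Detecting a first deviation from synchronous behaviour is also the method of [10].

For a finite letter sequence β, define the set Bl_p(β) of *blocked* roles as follows. Start with {p} and read β from left to right. Whenever the sender of a letter is in the set, add its receiver. Deleting letters from β can only shrink Bl_p(β).

A *race for p* is a sequence β·(t→p:m) such that

* β is nonempty and its first letter involves p,
* β has no letter from t to p, and
* t ∉ Bl_p(β).

The next four conditions range over all finite executable paths α and all roles p. Here g is the vertex reached by α, and s is the state of A_p after α|p.

* **(P)** If g is terminal, then s is final. If p owns g, then s has a send.
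* **(S)** If s has a send p!q:m, then:
  * **(S1)** g is not terminal, and there is no executable αℓ where ℓ has receiver p;
  * **(S2)** if p owns g, then α·(p→q:m) is an executable path.
* **(R)** If s has a receive p?t:m, there is no race β·(t→p:m) for p such that αβ·(t→p:m) is an executable path.
* **(W)** If s has a send, there is no infinite executable path αβ with β p-free.

The last condition does not mention G.

* **(T)** If σ is any finite letter sequence and every A_p accepts σ|p, then none of the states reached has a send.

Tame systems satisfy (T). Call a machine *simple* if each state has only sends, or only receives from a single role. A simple machine satisfies (R), because the first letter of an executable race gives s a transition that is not a receive from t.

**Theorem 1.** Under the quiescent convention, 𝒜 conforms to G if and only if (P), (S), (R) and (W) hold. Under the standard convention, it conforms if and only if these and (T) hold. In either case, a conforming system has L(𝒜) = ⟦E⟧, where E is the set of executable runs.

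### 3.1 Two facts about covering

**Lemma 2.** Let a path ρ cover w, and let α be a finite path with α|q ≤ w|q for all q. Then α ≤ ρ. If the owner of the vertex reached by α has a further event in w, then its next event is the send of the next letter of ρ.

*Proof.* Suppose α ≤ ρ and the owner o has a further event in w. Then ρ is longer than α. Its next letter has sender o, so that send is the next event of o in ρ, and hence in w. This proves the second claim whenever α ≤ ρ. A send determines its letter, so the first claim follows by induction on the length of α. ∎

**Lemma 3.** Let γ cover a finite FIFO word v in which p does not act. Suppose the first message that t sends to p in v is m. Then γ has a prefix β·(t→p:m) such that β has no letter from t to p and t ∉ Bl_p(β).

*Proof.* We claim that v|q ≤ β'|q for every finite prefix β' of γ and every q ∈ Bl_p(β').

This is clear for q = p. Suppose q becomes blocked at a letter ℓ from r to q that follows the prefix β''. By induction, v|r ≤ β''|r, so v does not contain this occurrence of snd(ℓ). Since v is FIFO, it does not contain the matching receive either. Thus v|q ≤ β''|q, which proves the claim.

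Now cut γ at its first letter from t to p. This letter carries m. If β is the part before it, then v|t is not a prefix of β|t. Hence t ∉ Bl_p(β). ∎

### 3.2 Necessity of (P), (S), (R) and (W)

Let 𝒜 be deadlock-free with L(𝒜) = ⟦Ω⟧, under either convention. Every run ρ ∈ Ω is executable, since split(ρ) ∈ L(𝒜). Every finite trace extends to an infinite or stuck trace, so it is covered by a run in Ω. By Lemma 2, a run covering a trace that begins with split(α) must begin with α.

**(P).** Cover split(α) by ρ ∈ Ω. If g is terminal, then ρ = α, so split(α) lies in L(𝒜) and is final. Otherwise the next letter of ρ gives the owner a send.

**(S).** Let x be a send of s, and cover split(α)x by a run in Ω. This run is longer than α, so g is not terminal. If p owns g, Lemma 2 gives (S2).

Suppose αℓ is executable and ℓ has receiver p. Then split(α) snd(ℓ) x is a trace. By Lemma 2, a covering run begins with αℓ. In that run the next event of p after α is a receive, whereas in the trace it is x. This is a contradiction.

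**(W).** Let x be a send of s, and suppose αβ is infinite and executable with β p-free. Then split(α) x split(β) is an infinite trace. By Lemma 2, the only run that could cover it is αβ. But αβ has no p-event after α.

**(R).** Suppose s has the receive p?t:m and β·(t→p:m) is a race violating (R). Write β = ℓ₁…ℓ_j. Form v from split(β) by keeping the event of a role q in ℓ_i exactly when q ∉ Bl_p(ℓ₁…ℓ_i).

Each role keeps a prefix of its events. Role p keeps none, and t keeps all. If a receive is kept, so is its send. Therefore

split(α) · v · (t!p:m) · (p?t:m)

is a trace. Let ρ ≥ α cover it.

If p sends ℓ₁, then p owns g, and its next event in ρ after α is a send. Otherwise p receives ℓ₁ from a role other than t. Then snd(ℓ₁) is kept, so ρ begins with αℓ₁ by Lemma 2. In both cases the next event of p in ρ is not p?t:m, a contradiction.

### 3.3 Sufficiency

Assume (P), (S), (R) and (W). By (P) and (S2), a finite executable path that ends at a non-terminal vertex has an executable extension. So every finite executable path extends to an executable run. We also obtain:

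* **(W′)** If s has a send, there is a finite p-free γ such that αγ is executable and ends at a vertex owned by p.

To see this, extend α by executable letters until p owns the current vertex. By (S1), these letters do not involve p and no terminal vertex is reached. By (W), the process stops.

A *continuation* of a finite executable path α is a word v such that split(α)v is a trace. A letter ℓ = o→r:a *fits* (α,v) if

* αℓ is executable,
* v|o is empty or begins with snd(ℓ), and
* v|r is empty or begins with rcv(ℓ).

In that case, let v/ℓ be v with the first events of o and r deleted, where they exist. This removes at most the first send and the first receive on the channel (o,r). If only the send is removed, v has no receive on that channel. Hence v/ℓ is a continuation of αℓ.

If β covers v/ℓ, then ℓβ covers v. If o does not act in v, then r does not act either, and v/ℓ = v.

**Lemma 4.** Assume (P), (S), (R) and (W′). Let v be a continuation of α.

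(a) If v is finite, it is covered by some finite β with αβ executable.

(b) If α ends at a non-terminal vertex, some letter fits (α,v). If moreover the owner does not act in v, then every ℓ with αℓ executable fits.

*Proof.* We first prove (b) for v, assuming (a) for all shorter finite continuations of all paths. Let o be the owner.

Suppose the first o-event of v is a receive o?t:m. Cover the part of v before this event using (a), and apply Lemma 3. This gives an executable path αβ·(t→o:m). The first letter after α has sender o. So β is nonempty and β·(t→o:m) is a race for o, contradicting (R).

Thus, if o acts in v, its first event is a send. By (S2) it equals snd(ℓ) for an executable αℓ. If o does not act, let αℓ be any executable extension. In either case write ℓ = o→r:a.

Suppose r acts in v. By (S1) its first event is a receive, say r?t:m. If t = o, the FIFO property gives m = a, so ℓ fits.

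If t ≠ o, let v₁ be the part of v before this receive. Then ℓ fits (α,v₁). Cover v₁/ℓ using (a), and apply Lemma 3. This gives an executable path αℓβ·(t→r:m) such that β has no letter from t to r and

t ∉ Bl_r(β) = Bl_r(ℓβ).

So ℓβ·(t→r:m) is a race for r, contradicting (R). This proves (b) for v.

We now prove (a) by induction on |v|. The empty word is trivial. Otherwise the first event of v is a send by some role p, since the channels are empty after split(α). Take γ from (W′), and follow it until the owner of the current vertex acts in v. This happens at the end of γ at the latest.

By (b), each letter passed fits and leaves v unchanged. At the vertex where we stop, (b) gives a fitting letter that shortens v. The induction hypothesis now gives (a).

Since (a) holds for all finite words, (b) holds for all words. ∎

By *peeling* we mean replacing (α,v) with (αℓ, v/ℓ) for a fitting letter ℓ.

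**Stuck traces.** Let w be stuck, and peel repeatedly from (ε,w). We maintain w|q = (α|q)(v|q) for all q. Consider a fitting letter ℓ = o→r:a.

* If o did not act in v, then w·snd(ℓ) would be a trace.
* If o acted and r did not, then w·rcv(ℓ) would be a trace.

So both act, the invariant is kept, and v gets shorter. We eventually reach a terminal vertex. There v is empty, since by (S1) no send is possible.

Hence w has the projections of a finite executable run, and w is final by (P). In particular 𝒜 is deadlock-free. Conversely, a FIFO word with the projections of such a run is a trace. It is final by (P) and stuck by (S1).

**Infinite traces.** Let w be an infinite trace, and peel from (ε,w). By (S1) we never reach a terminal vertex, so we obtain an infinite executable run ρ.

At any stage, the earliest remaining event is a send by some role p. It is deleted by the next peeled letter that involves p, and (W) guarantees such a letter. So every event of w is eventually deleted, and ρ covers w. Conversely, every infinite FIFO word covered by an executable run is a trace.

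This proves that L(𝒜) = ⟦E⟧ under the quiescent convention.

**The standard convention.** Assume also (T), and let w be a final trace. Cover w by a finite path β. Since w leaves the channels empty, it contains both events or neither event of each letter of β.

Let σ be the subsequence of letters whose events it contains. Then σ|q = w|q for all q, so (T) implies that w is stuck. Thus the two conventions give the same language.

Conversely, suppose 𝒜 conforms under the standard convention. If σ is as in (T), then split(σ) lies in L(𝒜) and so has the projections of a finite executable run. Then (S1) gives (T). This completes the proof of Theorem 1. ∎

### 3.4 Consequences

**Corollary 5.** Suppose 𝒜 conforms to G.

(a) 𝒜 implements G if and only if every finite path is executable.

(b) For any system ℬ, we have L(𝒜) ⊆ L(ℬ) if and only if every finite 𝒜-executable path is ℬ-executable and split(α) ∈ L(ℬ) for every finite 𝒜-executable run α.

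*Proof.* We have L(𝒜) = ⟦E⟧. Every finite path extends to a run, which gives (a). Every finite executable path extends to a run in E, which gives necessity in (b). Sufficiency holds because membership of a FIFO word in L(ℬ) depends only on its projections. ∎

The next fact goes back to [2].

**Corollary 6.** If G is implementable under either convention, then 𝒞 is tame and implements G.

*Proof.* Let 𝒜 implement G. All paths are executable in both 𝒜 and 𝒞. Every transition available to C_p after α|p is also available to A_p after α|p. Hence (S), (R) and (W) pass from 𝒜 to 𝒞. Condition (P) holds by construction. Each final state of C_p is reached by the projection of a finite run, so it has no send by (S1). ∎

## 4. Proof of Theorem A

**Upper bounds.** Executable paths are walks in the product of G and the machines. A vertex of this product takes O(k log n) bits. Each kind of violation can be found by guessing a walk.

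* For (P) and (S), reach a product vertex and inspect it.
* For (W), reach a vertex where p has a send, and guess a p-free walk into a p-free cycle.
* For (R), guess the race while maintaining its blocked set, which takes k more bits.
* For (T), walk in the product of the machines alone.
* For Corollary 5, look for a missing transition or a rejected finite run. In part (b), include the machines of ℬ in the product.

Nondeterministic space is closed under complement by the Immerman–Szelepcsényi theorem. The upper bounds follow.

**Lower bounds.** It is PSPACE-complete to decide whether complete deterministic automata M₁,…,M_j over an alphabet Σ have empty intersection [11].

In the systems below, all machines are simple, and after an executable path only the owner has a send. So (S1), (R) and (W) hold automatically.

For Verification, take

G₁ = μt. Σ_{a∈Σ} c→q₁:a. … c→q_j:a. t.

Role c occurs in every letter, so the graph of G₁ serves as its machine. Role q_i runs M_i on the messages it receives, with the final states of M_i. All paths are executable, and (P) and (S2) hold. If c has no final state, then (T) holds as well, so G₁ is implementable.

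Now make the initial state of c final. Then (T) fails exactly when some word is accepted by all the M_i. So this system implements G₁ under the standard convention exactly when the intersection is empty.

For Monolithic Refinement, take

G₂ = μt. ( Σ_{a∈Σ} c→q₁:a. … c→q_j:a. t + F₁ ),

F_i = c→q_i:ask. ( q_i→c:no. 0 + q_i→c:yes. F_{i+1} ), with F_{j+1} = 0.

Again c follows the graph. Its terminal states are final, and it has a separate terminal state for F_{j+1}. Role q_i runs M_i, with all these states marked final. On receiving "ask" it enters a non-final state, sends an answer, and stops in a final state. These machines are tame. If both answers are always allowed, they implement G₂.

Now let q_i answer "yes" if M_i accepts the word read and "no" otherwise. Make the state F_{j+1} of c non-final. Only (P) can fail, and it fails exactly when all the M_i accept a common word. So conformance is PSPACE-hard under both conventions. ∎

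## 5. Proof of Theorem B

Use the quiescent convention. For a role p and a machine A, call a path α *A-readable* if A can read α|p. Let Loc(A) be the conjunction of

* (P), (S), (R) and (W) for the role p alone, with "executable" replaced by "A-readable", and
* **(I)** if α is A-readable and αℓ is a path where ℓ has receiver p, then αℓ is A-readable.

By Theorem 1 and Corollary 5, 𝒜 implements G exactly when, for each p, every path is A_p-readable and Loc(A_p) holds.

For subtyping, one context suffices. Write 𝒞[A] for 𝒞 with C_p replaced by A.

**Proposition 7.** For implementable G and arbitrary machines A and B for p, the following are equivalent.

1. A ≼ B.
2. 𝒞[A] ⊑ 𝒞[B].
3. Loc(A) holds, every finite A-readable path is B-readable, and after every finite A-readable run the state of B is final and has no send.

*Proof.* (1 ⇒ 2). The context taken from 𝒞 is well-behaved by Corollary 6.

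(2 ⇒ 3). The executable paths of 𝒞[A] are the A-readable paths. Theorem 1 and Corollary 5 therefore give everything except (I). For (I), let o be the sender of ℓ. After α, the machine C_o has the send snd(ℓ). So (S2) for o makes αℓ executable.

(3 ⇒ 1). Let K be well-behaved. A path is K[A]-executable exactly when it is K[C_p]-executable and A-readable.

Conditions (P), (S1), (R) and (W) are preserved when the set of executable paths shrinks. So K[A] inherits them from K[C_p] for roles other than p, and from Loc(A) for p.

For (S2), suppose the owner has the send snd(ℓ) after a K[A]-executable path α.

* If the owner is not p, then αℓ is K[C_p]-executable by (S2) for K[C_p]. It is A-readable by (I), or because ℓ does not involve p.
* If the owner is p, then αℓ is an A-readable path by Loc(A). So C_p has the same send, and (S2) for K[C_p] makes αℓ executable there.

Thus K[A] conforms to G. Corollary 5(b) and the conditions on B give L(K[A]) ⊆ L(K[B]). ∎

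Since 𝒞 is tame, the proposition also holds under the standard convention when all machines, including those in contexts, are required to be tame.

**Upper bounds.** All these conditions concern the product of G with at most two machines, which has polynomial size. All except (R) are reachability or cycle tests in that product.

For (R), we search the product extended by the current blocked set. This graph has 2^k·n^{O(1)} vertices and edges. This gives the time bound, and membership in NL for fixed k.

Removing a product cycle from β after its first letter leaves a race, since the blocked set can only shrink. So a violation of (R) has a witness of polynomial length, and both problems are in coNP.

**Lower bounds.** Encoding assignments by blocked roles follows [3, 5]. To obtain the tight exponent, we encode groups of variables by antichains.

Let φ be a CNF formula with N ≥ 1 variables and no empty clause. Fix δ ≥ 1. Let λ be least such that a λ-element set has at least 2^δ subsets of size ⌊λ/2⌋. Then λ = δ + O(log δ).

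Split the variables into ⌈N/δ⌉ groups of size at most δ. Give group i its own set Y_i of λ roles. Represent the assignments η of that group by distinct subsets Y_η ⊆ Y_i of size ⌊λ/2⌋. Add three roles c, p and t, so that k = λ⌈N/δ⌉ + 3.

The protocol has *stations* 0,…,J, with root 0, and one terminal vertex. Stations 1,…,J correspond to the clauses and the groups, and the groups take the highest numbers.

Stations are joined by *blocks*. A block is an unbranching chain in which c sends the block's name to every other role, starting with p, followed by a fixed *tail*. The blocks are as follows.

* From j to j+1, for j < J: one block with empty tail.
* From the station j of group i to j−1: one block for each assignment η of that group. Its tail lists p→y:m for y ∈ Y_i ∖ Y_η.
* From the station j of a clause to j−1: one block for each group assignment η that makes a literal of the clause true. Its tail lists y→c:m for y ∈ Y_η.
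* From 0 to the terminal vertex: one block with tail t→p:m.

With one nested recursion binder per station, this is a global type G with directed choice. For fixed δ its size is polynomial.

Let D_q be this graph with every block replaced by its projection onto q, and with only the terminal vertex final. These machines are deterministic, simple and tame, and every path is executable.

A role has sends exactly when an unbranching, possibly empty, chain of letters not involving it leads to a vertex that it owns. Its sends are those offered at that vertex. So (P), (S) and (W) hold, and the machines D_q implement G.

Put B = D_p, which is safe by Proposition 7. Let A be B with an extra loop p?t:m at station J. Only (R), for this loop, can now fail. So the following are equivalent:

* the modified system does not implement G;
* A ≼ B fails;
* some walk β·(t→p:m) from station J has t ∉ Bl_p(β).

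We show that such a walk exists exactly when φ is satisfiable.

Given a satisfying assignment (η_i), descend from J using only these group assignments. The blocked roles are p and the members of the sets Y_i ∖ Y_{η_i}. So t is not blocked.

Conversely, take such a walk. Role c is never blocked, since otherwise the last block would block t. Consider the first passage from j to j−1, for each j. These passages occur in the order j = J,…,1.

At group i, the passage selects some η_i and blocks Y_i ∖ Y_{η_i}. At a clause, it selects an assignment η of some group i that satisfies the clause. Since c stays unblocked, Y_η ⊆ Y_{η_i}. These sets have equal size, so η = η_i. Thus (η_i) satisfies φ.

Taking δ = 1 gives coNP-hardness. Since λ/δ tends to 1, an algorithm running in time (2−ε)^k·n^{O(1)} would, for large fixed δ, solve CNF satisfiability in time (2−ε′)^N·|φ|^{O(1)} for some ε′ > 0. This contradicts SETH [12]. ∎

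## 6. Proof of Theorem C

Use the standard convention. We can enumerate contexts and test each one by Theorem A. So Protocol Refinement is in Π⁰₁.

Let Δ = {1,2} × {0,1}. For σ ∈ Δ\*, let π(σ) = (u₁,u₂), where u_i lists the bits x of the symbols (i,x) in σ. The sets π(M), for regular M ⊆ Δ\*, are effectively the rational relations on binary words.

It is Π⁰₁-hard to decide whether such a relation contains all pairs, by a reduction from the complement of Post's correspondence problem [13]. We reduce from this problem.

**The protocol.** The roles are p, d, q₁ and q₂. Put e(i,x) = (p→d:(i,x))(p→q_i:x), and extend e to words. For bits a, b and a word σ ∈ Δ\*, let ρ(a,b,σ) be

(d→q₁:b)(d→q₂:b)(p→q₁:a)(p→q₂:a) · e(σ) · (p→d:end)(p→q₁:end)(p→q₂:end) · X · Z,

where

* X is d→p:b if σ ∉ M, and is empty otherwise;
* Z is (q₁→q₂:y)^ω if a = b, and is empty otherwise.

Let G have these runs, together with those in which σ never ends. A finite graph suffices: it remembers a, b and the state of a deterministic automaton for M. Choice is directed.

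Roles p and d see σ, and roles q₁ and q₂ see a and b. It follows that the machines of 𝒞 are simple and satisfy (S2). They satisfy (P) by construction. A role has a send without owning the current vertex in only three situations:

* p, during the first two letters;
* d, after receiving "end" when σ ∉ M;
* q₁, after receiving "end" when a = b.

In each situation, every extension of the path reaches a vertex owned by that role within two letters, which do not involve it. So (S1) and (W) hold. As in Corollary 6, 𝒞 is tame. Hence 𝒞 implements G.

**The machines.** Let B = C_p, which is safe by definition. Let A be B with every state that has no outgoing transition made final.

If σ ∈ M, the word ρ(a,b,σ)|p does not depend on b. It is therefore the projection of a finite run, and B accepts it. If σ ∉ M, then B accepts it exactly when a ≠ b. So the words accepted by A and not by B are exactly

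ρ(a,a,σ)|p with σ ∉ M.  (∗)

We claim that A ≼ B if and only if π(M) contains all pairs.

**Suppose (u₁,u₂) ∉ π(M).** Form a context K from C_d, C_{q₁} and C_{q₂} with one change. Role q_i also accepts after receiving "end" whenever a = b and the bits it received during e(σ) spell u_i. This needs only finitely many states.

The system K[B] has the same traces as 𝒞, and its machines accept at least the same words. So it satisfies (P), (S), (R) and (W).

For (T), consider a final trace of K[B]. Roles p and d are in final states, so they have completed their parts and have no sends. All their messages have been received.

If a ≠ b, then q₁ and q₂ have no sends either. If a = b, the finality of q₁ and q₂ forces π(σ) = (u₁,u₂), and hence σ ∉ M. But then B does not accept p's history, so this case cannot occur. Thus K is well-behaved.

Choose σ with π(σ) = (u₁,u₂), and let α be the part of ρ(0,0,σ) before Z. Role d accepts α|d, because this is also its history in the finite run ρ(1,0,σ). So split(α) is final in K[A] and not in K[B]. Hence A ≼ B fails.

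**Suppose π(M) contains all pairs.** Let K be any well-behaved context. The systems K[A] and K[B] have the same traces. It suffices to show that they have the same final traces.

Suppose w is final only in K[A]. Then w|p has the form (∗). Since K[B] conforms, w is covered by a K[B]-executable run, and this run must be ρ(a,a,σ). Since p has received X, both p and d have performed all their events of this run in w.

Choose σ′ ∈ M with π(σ′) = π(σ). Consider the finite run ρ′ = ρ(1−a,a,σ′). Its first two letters are those of ρ(a,a,σ), so they form an executable path. All its later letters are sent by p and offered by B. By (S2), ρ′ is executable in K[B]. By (P), the machine of d in K accepts ρ′|d.

Let α′ be the part of ρ(a,a,σ′) before Z. Then α′|d = ρ′|d, and B accepts α′|p because σ′ ∈ M. Form a word w′ by listing

1. the events of p and d in split(α′), and then
2. the events of q₁ and q₂ in w.

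Since π(σ′) = π(σ), each channel from p or d to q₁ or q₂ carries the same messages in w′ as in w. Hence w′ is a trace of K[B] that leaves all channels empty. All four machines accept their parts, so w′ ∈ L(K[B]) ⊆ L(G).

But the history of q₁ in w′ shows a = b, and no finite run of G has a = b. This contradiction proves the claim and Theorem C. ∎

I do not know whether four roles are necessary.

## 7. The revised semantics of infinite words

Li and Wies [4] found a flaw in the earlier treatment of infinite words and revised the semantics. Following them, we let the covering run depend on the prefix. In the *prefix semantics*, an infinite FIFO word belongs to ⟦Ω⟧ if each of its finite prefixes is covered by some run in Ω. All other definitions are unchanged.

**Theorem D.** Under the prefix semantics, Theorems A and C and the Verification part of Theorem B remain true. Protocol Refinement with four roles is undecidable even under the quiescent convention, and even if all machines are tame.

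*Proof.* Theorem 1 holds with (W′) in place of (W).

For necessity, the proofs of (P), (S) and (R) covered only finite traces. An executable run covering split(α)x gives (W′). For sufficiency, Lemma 4 and the arguments about finite traces used only (W′). Infinite traces are now handled by applying Lemma 4(a) to each finite prefix. Corollary 5 follows as before.

Condition (W′) is a reachability test in the same product as (W). Since nondeterministic space is closed under complement, the claimed upper bounds persist.

Suppose G is implementable in the original semantics and 𝒜 satisfies (S) and (W′). Any send of A_p after an executable α then occurs on a path as p's next event, so C_p has it too. Thus (W) for 𝒞 implies (W) for 𝒜. The two notions of conformance therefore agree on such G, and all our lower bounds persist.

For the last assertion, we use the undecidability of whether a finite set of Wang tiles admits a doubly periodic tiling [14]. Testing two mutually uninformed players against each other is an idea from distributed synthesis [15].

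**The protocol.** The roles are p, q₁, q₂ and r. At the root, p either takes the *exit* (p→q₁:stop)(r→p:m), which terminates, or plays a *round*. Put X = (p→q₁:x)(p→q₂:x) and Y = (p→q₁:y)(p→q₂:y). A round is

X^i U Y^j V (p→q₁:ask)(p→q₂:ask)(q₁→p:θ₁)(q₂→p:θ₂),

where i, j ≥ 0 and θ₁, θ₂ are tiles. There are three kinds of round.

| U | V | The round passes if |
|---|---|---|
| empty | empty | θ₁ = θ₂ |
| p→q₂:x | empty | θ₂ fits to the right of θ₁ |
| empty | p→q₂:y | θ₂ fits above θ₁ |

A passed round returns to the root. A failed round is followed by a forced copy of the exit.

Role p occurs in every letter, so its graph machine B reads and accepts the same words as C_p. Let A be B without the exit at the root.

Let r send m once and stop. Let q₁ and q₂ receive all of p's messages and answer each "ask", with their send-free states final. These machines are simple and tame. Whatever nonempty sets of answers they allow, together with B they satisfy (P), (S) and (W′). For r, condition (W′) holds because p can finish the round and exit. Allowing all answers shows that the protocol is implementable.

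**Suppose a periodic tiling exists.** Let q₁ and q₂ count the messages x and y of each round modulo the period, and answer with the tile at that position. This context K is well-behaved. In K[A] no round fails, so r's letter is unreachable and (W′) fails. Hence A ≼ B fails.

**Suppose K is well-behaved and K[A] ⊑ K[B] fails.** The executable paths of K[A] are those of K[B] that avoid the root exit. So K[A] inherits (P), (S), (R), and also (T) where it is required. The conditions of Corollary 5(b) hold as well.

It also inherits (W′) for p, q₁ and q₂. A witness for p is empty, and a witness for q₁ or q₂ contains no "stop". So (W′) fails for r after some path α. No K[A]-executable extension of α then contains a failed round.

Extend α back to the root. By (P) and (S2), every query of p from this point is executable and receives answers. For l = 1, 2, let f_l(i,j) be an answer available to q_l after it reads x^i y^j ask from this point. Choose it as a function of the state reached.

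All rounds with these answers are executable, so they pass. Hence f₁ = f₂, and this function tiles ℕ².

Since q₁ has finitely many states, x^i and x^{i′} lead it to the same state for some i < i′. So columns i and i′ of the tiling agree. Two rows of the strip between these columns also agree, by the pigeonhole principle. The rectangle between them yields a doubly periodic tiling. ∎

## References

1. E. Li, F. Stutz, T. Wies. Deciding subtyping for asynchronous multiparty sessions. ESOP 2024. arXiv:2401.16395.
2. E. Li, F. Stutz, T. Wies, D. Zufferey. Complete multiparty session type projection with automata. CAV 2023.
3. E. Li, F. Stutz, T. Wies, D. Zufferey. Characterizing implementability of global protocols with infinite states and data. OOPSLA 2025. arXiv:2411.05722.
4. E. Li, T. Wies. Certified implementability of global multiparty protocols. ITP 2025.
5. E. Li, T. Wies. Implementability of global distributed protocols modulo network architectures. arXiv:2602.10320.
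6. E. Li. *Decision Problems for Global Protocol Specifications.* PhD thesis, New York University, 2025.
7. C. Di Giusto, É. Lozes, P. Urso. Realisability and complementability of multiparty session types. PPDP 2025. arXiv:2507.17354.
8. E. Li, F. Stutz. Global protocols under rendezvous synchrony: from realizability to type checking. arXiv:2602.09197.
9. R. Majumdar, M. Mukund, F. Stutz, D. Zufferey. Generalising projection in asynchronous multiparty session types. CONCUR 2021.
10. A. Bouajjani, C. Enea, K. Ji, S. Qadeer. On the completeness of verifying message passing programs under bounded asynchrony. CAV 2018.
11. D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
12. R. Impagliazzo, R. Paturi. On the complexity of k-SAT. *J. Comput. Syst. Sci.* 62, 2001.
13. P. C. Fischer, A. L. Rosenberg. Multitape one-way nonwriting automata. *J. Comput. Syst. Sci.* 2, 1968. See also J. Berstel, *Transductions and Context-Free Languages*, 1979, §III.8.
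14. Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13, 1972.
15. A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.
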